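# Deformations of $\mathbb E_n$-monoidal categories without rigidity or unobstructible generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that the compactly generated deformations of an $\mathbb E_n$-monoidal stable category form a formal moduli problem if the category is rigid and tamely compactly generated by unobstructible objects. We remove rigidity, allow all presentable deformations, and replace unobstructibility by a weaker completeness condition. This condition holds for every smooth proper dg category and for quasi-coherent sheaves on every derived Artin stack. For quasi-compact quasi-separated derived schemes we also prove that every deformation is compactly generated. Finally, we show that rigidity and tameness alone do not suffice.

## 1. Introduction

Let $k$ be a field. "Category" means $\infty$-category, $\operatorname{Hom}$ denotes the mapping spectrum, and "generate" means generate as a localizing subcategory. For an $\mathbb E_2$-algebra $A$ over $k$, let $\mathrm{Mod}_A$ be the monoidal category of left $A$-modules. Let $\mathrm{Pr}_A$ be the category of right $\mathrm{Mod}_A$-modules in $\mathrm{Pr}^L$. Its objects and morphisms are called $A$-linear categories and functors.

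For $C\in \mathrm{Pr}_k$ and an Artin $\mathbb E_2$-algebra $A$, let $\mathrm{Def}_C(A)$ be the (possibly large) space of $D\in \mathrm{Pr}_A$ equipped with an equivalence $D\otimes_Ak\simeq C$. If $C$ is an $\mathbb E_n$-algebra in $\mathrm{Pr}_k$, with $0\le n\le\infty$, define $\mathrm{Def}^n_C$ on Artin $\mathbb E_{n+2}$-algebras in the same way, using $\mathbb E_n$-algebras in $\mathrm{Pr}_A$. For compactly generated $C$, a superscript $c$ denotes the subfunctor of compactly generated deformations.

A functor $F$ with $F(k)\simeq *$ is a *formal moduli problem* if
$$F(A_0\times_{A'}A_1)\longrightarrow F(A_0)\times_{F(A')}F(A_1)$$
is an equivalence whenever the maps to $A'$ are surjective on $\pi_0$. It is *1-proximate* if these maps are inclusions of components.

Each functor above has an associated formal moduli problem, denoted by $\wedge$. The problem $\mathrm{Def}_C^\wedge$ is controlled by the Hochschild complex [DAG, Thm. 5.3.16]. In characteristic zero, $(\mathrm{Def}^n_C)^\wedge$ is controlled by
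$$\operatorname{fib}\big(\operatorname{End}_{\mathcal Z_{\mathbb E_n}(C)}(1)\to \operatorname{End}_C(1)\big),$$
by [Ch]. These algebras describe the actual deformations only when $\mathrm{Def}=\mathrm{Def}^\wedge$. Deciding when this holds is the *curvature problem*.

### Previous results

A compactly generated $C$ is *tamely compactly generated* if $\operatorname{Ext}^j(E,E')=0$ for $j\gg0$, for each pair of compact objects. A compact object $E$ is *unobstructible* if $\operatorname{Ext}^{j}(E,E)=0$ for $j\geq2$.

* Lurie [SAG, §16.6] proved that $\mathrm{Def}^c_C$ is 1-proximate if $C$ is tamely compactly generated. It is a formal moduli problem if $C$ also has unobstructible generators.
* Chen [Ch, Thm. A] proved both statements for $\mathrm{Def}^{n,c}_C$, assuming in addition that $C$ is rigid and $\operatorname{char}k=0$.
* Iwanari [Iw1] obtained a formal moduli problem by changing the functor: a complete t-structure is deformed together with the category. He extended this to higher categories in [Iw2].
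* Lowen and Van den Bergh [LV1] proved compact generation for flat abelian deformations of quasi-compact separated schemes. One-parameter formal deformations are treated in [LV2] and [BKP].

Unobstructibility is restrictive. On a smooth proper variety of dimension at least 2 with trivial canonical bundle, Serre duality shows that no nonzero perfect complex is unobstructible. For a general quasi-compact quasi-separated (qcqs) scheme, Lurie's theorem gives only 1-proximity; see [Mo, §2].

### New results

A *cone* in a presentable stable category is a full subcategory $\mathcal A$ closed under small colimits and extensions. A tower $\cdots\to X_1\to X_0\to X_{-1}=0$ is *convergent* if its layers $\operatorname{fib}(X_j\to X_{j-1})$ lie in $\mathcal A[n_j]$, where $0\le n_j\to\infty$. The cone is *complete* if $\bigcap_j\mathcal A[j]=0$ and $\mathcal A$ contains the limit of every convergent tower.

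An object is *tame* if it lies in some complete cone. By Lemma 2.2, a compactly generated category is tamely compactly generated exactly when its compact objects are tame.

**Theorem A.** Let $k$ be any field and $C\in\mathrm{Pr}_k$.

1. If $C$ is generated by tame objects, then $\mathrm{Def}_C$ is 1-proximate. So is $\mathrm{Def}^n_C$, for every $\mathbb E_n$-monoidal structure, and so are the compactly generated subfunctors.
2. $\mathrm{Def}_C$ is a formal moduli problem in each of the following cases:

   (a) $C$ is tamely compactly generated by unobstructible objects;

   (b) $C=\mathrm{Mod}_R$ for a smooth dg algebra $R$ with $H^j(R)=0$ for $j\gg0$;

   (c) $C$ has an accessible t-structure that is left and right complete.

   The same holds for $\mathrm{Def}^n_C$ under the following assumption: the unit is tame and, if $n\ge1$, the tensor product of two compact objects (in (a), (b)) or of two connective objects (in (c)) is tame.

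Case (b) includes all smooth proper dg categories. Case (c) includes $\mathrm{QCoh}(\mathcal X)$ for every derived Artin stack and every $n$. Indeed, this category is a limit of module categories of connective rings along t-exact functors, indexed by the smooth affine charts. All three cases follow from a necessary and sufficient criterion, Theorem 4.1.

**Theorem B.**

1. Every deformation of $C$ over an Artin algebra is compactly generated in each of the following cases:
   * $C$ is as in case (a);
   * $C=\mathrm{QCoh}(X)$ for a qcqs derived $k$-scheme $X$;
   * more generally, $C=\mathrm{QCoh}(\mathcal X)$ for a derived stack $\mathcal X\to X$ over such a scheme, where $X$ is covered by affine opens whose preimages have the form $[\operatorname{Spec}R/G]$ with $G$ linearly reductive.

   Hence, whenever Theorem A(2) applies to one of these categories, it also holds for the compactly generated subfunctor. In particular, $\mathrm{Def}^c_{\mathrm{QCoh}(X)}$ and all $\mathrm{Def}^{n,c}_{\mathrm{QCoh}(X)}$ are formal moduli problems.
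2. If $C$ is tamely compactly generated, a deformation over $k[\hbar]/\hbar^N$ that extends to $k[\hbar]/\hbar^{N+1}$ is compactly generated.

**Theorem C.** In characteristic zero there is a rigid, tamely compactly generated, symmetric monoidal $C$ for which none of $\mathrm{Def}_C$, $\mathrm{Def}^c_C$, $\mathrm{Def}^n_C$, $\mathrm{Def}^{n,c}_C$ is a formal moduli problem, even on commutative Artin algebras.

In a rigid category the unit and tensor products of compact objects are compact. So Theorems A and B contain the two assertions of Chen quoted above. They also confirm the expectation in the introduction of [Ch] that shifted quantizations are uncurved.

**Corollary.** Let $\operatorname{char}k=0$ and $\mathcal X=[Y/G]$, where $Y$ is a quasi-projective derived scheme with a linear action of an affine algebraic group. Every $k[[\hbar]]$-point of $(\mathrm{Def}^n_{\mathrm{QCoh}(\mathcal X)})^\wedge$ comes from a unique compatible system of compactly generated $\mathbb E_n$-monoidal deformations over the rings $k[\hbar]/\hbar^N$.

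*Proof.* $\mathrm{QCoh}(\mathcal X)$ is compactly generated by perfect complexes [BFN, Cor. 3.22], and these are tame. Apply Theorems A(2c) and B(2). ∎

For categories without monoidal structure in case (c), the existence of enough deformations is essentially Iwanari's theorem, and the use of left completeness goes back to [SAG, §16.5] and [Iw1]. What is new in that case is that no other deformations or equivalences occur. Theorem B(2) is a version of a result of [LV2], with a short proof. We do not prove compact generation for all categories in cases (b) and (c).

## 2. Complete cones

If $X$ is the limit of a convergent tower in a complete cone, then $\operatorname{fib}(X\to X_j)$ lies in $\mathcal A[\min_{i>j}n_i]$. We use this without comment.

**Lemma 2.1.** Let $\mathcal A\subset C$ and $\mathcal A'\subset C'$ be complete cones.

(a) An exact functor $F$ with $F\mathcal A\subset\mathcal A'$ preserves limits of convergent towers.

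(b) If $X_j\in\mathcal A[j]$ for $j\ge0$, then $\bigoplus X_j\to\prod X_j$ is an equivalence.

(c) Let $(F_j)$ be a tower of colimit-preserving functors $C\to C'$ whose layers send $\mathcal A$ into $\mathcal A'[n_j]$, where $0\le n_j\to\infty$. Then the pointwise limit $F$ sends $\mathcal A$ into $\mathcal A'$ and preserves colimits of diagrams in $\mathcal A$.

*Proof.* In each case the fiber of the comparison map lies in every shift of the cone, and so vanishes. For (a), compare both $F(\lim X_i)$ and $\lim FX_i$ with $FX_j$. For (b), discard finitely many terms. For (c), replace $F$ by $\operatorname{fib}(F\to F_j)$. ∎

**Lemma 2.2.** (a) The connective part of a left complete t-structure is a complete cone.

(b) If $C$ is compactly generated, $X$ is tame if and only if, for each compact $E$, $\operatorname{Ext}^j(E,X)=0$ for $j\gg0$.

*Proof.* (a) Left completeness means $C\simeq\lim_iC_{\le i}$, which implies $\bigcap_j C_{\ge j}=0$. In a convergent tower, $\tau_{\le i}X_j$ is eventually constant in $j$. The eventual values define a connective object of $\lim_iC_{\le i}$. Interchanging limits shows that it is $\lim_jX_j$.

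(b) If $X$ is tame, apply $\pi_0\operatorname{Hom}(E,-)$ to $\bigoplus X[j]\simeq\prod X[j]$. Conversely, choose $d_E$ with $\operatorname{Ext}^j(E,X)=0$ for $j>d_E$. The objects satisfying these bounds for all compact $E$ form a cone. It is complete because compact objects detect zero and each $\operatorname{Ext}^i(E,X_j)$ stabilizes along a convergent tower. ∎

**Lemma 2.3.** Let $E$ be a tame unobstructible object. The smallest cone $\mathcal A_E$ containing $E$ is complete.

*Proof.* Choose a complete cone $\mathcal B\supset\mathcal A_E$. Then $\bigcap_j\mathcal A_E[j]=0$. By [HA, 1.4.4.11], $\mathcal A_E$ is the connective part of a t-structure. An object $Y$ lies in $C_{\le-1}$ exactly when $\pi_j\operatorname{Hom}(E,Y)=0$ for all $j\ge0$. Since $E$ is compact and unobstructible, $\operatorname{Hom}(E,X)$ is $(-1)$-connective for $X\in\mathcal A_E$.

Given $X\in\mathcal A_E$, cone off all maps from $E$, repeat countably often, and take the colimit. This gives a fiber sequence $F\to X\to X'$ with $X'\in\mathcal A_E$ and $\pi_0\operatorname{Hom}(E,X')=0$. Here $F$ is a sequential colimit, starting from zero, whose successive quotients are sums of copies of $E$. The exact sequence
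$$\pi_0\operatorname{Hom}(E,X')\to\pi_0\operatorname{Hom}(E,\tau_{\le0}X')\to\pi_{-1}\operatorname{Hom}(E,\tau_{\ge1}X')=0$$
shows that $\tau_{\le0}X'\in C_{\ge0}\cap C_{\le-1}=0$. Thus $X'\in\mathcal A_E[1]$. Also, $\operatorname{Hom}(F,L)$ is connective for $L\in\mathcal A_E[2]$, being a sequential limit of 1-connective spectra.

Let $\mathcal L\subset\mathcal B$ be the class of limits of $\mathcal A_E$-convergent towers, and let $X=\lim X_i\in\mathcal L$. Choose $j$ such that all later layers lie in $\mathcal A_E[2]$, and construct $F\to X_j$ as above. The obstructions to lifting this map up the tower lie in groups $\pi_{-1}\operatorname{Hom}(F,L)=0$. We obtain $F\to X$ with $X/F=\lim_{i\ge j}X_i/F\in\mathcal L[1]$.

Iterating gives $X\to X^{(1)}\to X^{(2)}\to\cdots$, with $X^{(i)}\in\mathcal B[i]$ and $\operatorname{fib}(X\to X^{(i)})\in\mathcal A_E$. The colimit of the $X^{(i)}$ is zero, so $X\in\mathcal A_E$. ∎

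The approximation step is related to the results of [BoV] on weakly negative generators.

A small stable subcategory $\mathcal S\subset C$ is *dense* if every $X$ is the colimit of $\mathcal S_{/X}$. Equivalently, $\mathrm{Ind}(\mathcal S)\to C$ is a localization. Larger subcategories are then dense too, by transitivity of left Kan extensions.

**Definition 2.4.** Let $(\mathcal A_i)$ be a family of complete cones in $C$, and let $C^b$ be the thick subcategory they generate. The family is a *complete presentation* if:

* **(P1)** $C^b$ contains a small stable subcategory that is dense in $C$;
* **(P2)** every exact functor $C^b\to C$ that preserves coproducts in each $\mathcal A_i$ extends to a colimit-preserving functor $C\to C$.

When $C$ is $\mathbb E_n$-monoidal, we also consider the condition

* **(M)** the unit is tame and, if $n\ge1$, $X\otimes Y$ is tame for all $X\in\mathcal A_i$ and $Y\in\mathcal A_j$.

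**Proposition 2.5.** In cases (a), (b), (c) of Theorem A, $C$ has a complete presentation. It satisfies (M) under the monoidal assumption of that theorem.

*Proof.* In (a) and (b) we will have $C^\omega\subset C^b$, which gives (P1). For $F$ as in (P2), let $F'$ be the left Kan extension of $F|_{C^\omega}$. We must check that $F'\to F$ is an equivalence on the cones.

(a) Take the cones $\mathcal A_E$ of the unobstructible generators. The objects of $\mathcal A_E$ at which $F'\to F$ is an equivalence form a cone containing $E$, so (P2) holds. A complete cone containing $E\otimes E'$ contains $\mathcal A_E\otimes\mathcal A_{E'}$, so (M) holds.

(b) Take the cone $\mathcal A$ of modules whose underlying complex is connective. It is complete, and $R\in\mathcal A[-d]$ for some $d$. For $M\in\mathcal A$, the free module $M\otimes_kR$ is a sum of objects $R[j]$ with $j\ge0$. Hence $F'\to F$ is an equivalence there. Smoothness says that $R$ is a perfect bimodule, so $M$ lies in the thick subcategory generated by $M\otimes_kR$. This proves (P2). It also reduces (M) to tameness of the tensor square of the object $R$, since tame objects form a thick subcategory by Lemma 2.2(b).

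(c) Take the single cone $C_{\ge0}$. Right completeness identifies $C$ with the colimit of the $C_{\ge-j}$ in $\mathrm{Pr}^L$, which gives (P2). Choose $\kappa$ such that $C_{\ge0}$ is $\kappa$-compactly generated, and put $\mathcal S=\bigcup_j(C_{\ge0})^\kappa[-j]$. The colimit of $\mathcal S_{/X}$ is $\operatorname{colim}_j\tau_{\ge-j}X=X$, which gives (P1). Condition (M) is the hypothesis. ∎

## 3. Deformations and gluing data

Let $A$ be an Artin $\mathbb E_2$-algebra, let $D\in\mathrm{Pr}_A$, and put $C=D\otimes_Ak$. Write $K$ for $k$ regarded as an algebra in $\mathrm{Mod}_A$. Then $C\simeq\mathrm{RMod}_K(D)$ by [HA, 4.8.4.6]. So reduction $r:D\to C$ has a conservative, colimit-preserving right adjoint $u$, and $urX=X\otimes_Ak$. Put $T=ru$.

**Lemma 3.1.**

(a) Every $X\in D$ has a functorial finite filtration with quotients $urX[j]$, $j\ge0$. In particular, $r$ is conservative.

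(b) $X$ is compact if and only if $rX$ is compact.

(c) If $rX$ lies in the subcategory generated by objects $rX_\alpha$, then $X$ lies in the subcategory generated by the $X_\alpha$.

(d) An $A$-linear functor is an equivalence if its reduction is an equivalence.

(e) Let $C'$ be $k$-linear, and let $\bar r:D\to C'$ be $A$-linear with a conservative, colimit-preserving right adjoint $\bar v$. If the canonical maps $X\otimes_Ak\to\bar v\bar rX$ are equivalences, then $D\otimes_Ak\simeq C'$.

*Proof.* For (a), tensor $X$ with a finite filtration of the $A$-module $A$ by shifts of $k$.

For (b), use (a) and $\operatorname{Hom}(X,urY)=\operatorname{Hom}(rX,rY)$ in one direction. In the other, use that $u$ preserves colimits.

For (c), note that $urX_\alpha=X_\alpha\otimes_Ak$ lies in the subcategory generated by $X_\alpha$, and use (a).

For (d), an $A$-linear functor commutes with $r$ and $u$. It therefore induces equivalences on all $\operatorname{Hom}(X,uZ)$, so it is fully faithful by (a). Its image is stable and contains the image of $u$, so it is everything.

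Part (e) is the Barr–Beck theorem [HA, §4.7.3]. ∎

**Lemma 3.2.** Let $\mathcal A\subset C$ be a complete cone. For $Z\in\mathcal A$, the fiber of $TZ\to Z$ lies in $\mathcal A[1]$. In particular $T\mathcal A\subset\mathcal A$. Moreover, $r^{-1}\mathcal A$ is a complete cone in $D$.

*Proof.* The category of $K$-bimodules in $\mathrm{Mod}_A$ has a t-structure detected in $\mathrm{Mod}_A$. Its heart consists of the direct sums of copies of $K$. For the bimodule $\Gamma=K\otimes_AK$ we have $TZ=Z\otimes_K\Gamma$. We claim that
$$Z\otimes_K\Gamma\longrightarrow\lim_j\,Z\otimes_K\tau_{\le j}\Gamma$$
is an equivalence.

It suffices to check this after applying $u$, which is conservative and preserves limits and colimits. The object $u(Z\otimes_KN)$ depends only on the left $K$-module $N$. Left $K$-modules in $\mathrm{Mod}_A$ form the category $\mathrm{Mod}_k$, where Postnikov towers split. With $b_j=\dim\pi_j\Gamma$, the map therefore becomes
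$$\bigoplus_j uZ^{\oplus b_j}[j]\longrightarrow\prod_j uZ^{\oplus b_j}[j].$$
This is the image under $u$ of an equivalence, by Lemma 2.1(b). The claim follows.

The tower has layers $Z^{\oplus b_j}[j]$, and its initial term is $Z$. This proves the first assertion.

Now let $X_j$ be a convergent tower for $r^{-1}\mathcal A$. By Lemma 3.1(a), its limit is a finite extension of nonnegative shifts of $u(\lim rX_j)$. These lie in $u\mathcal A\subset r^{-1}\mathcal A$. Finally, $\bigcap_j r^{-1}\mathcal A[j]=0$ because $r$ is conservative. ∎

### Gluing data

An *elementary square* is a pullback
$$A=A_0\times_{A'}A_1,\qquad A_1=k,\quad A'=k\oplus k[m],\quad m\ge1.$$
Every $\pi_0$-surjection of Artin algebras is a composite of maps $A\to A_0$ of this form. Consequently both the formal moduli condition and 1-proximity can be checked on elementary squares [DAG, §§1.1, 4.5, 5.1].

Fix such a square. A *gluing datum* is a point of $\mathrm{Def}_C(A_0)\times_{\mathrm{Def}_C(A')}\mathrm{Def}_C(k)$. It consists of a deformation $D_0$ over $A_0$ and an equivalence of deformations
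$$D_0\otimes_{A_0}A'\simeq D':=C\otimes_kA'.$$
It is *effective* if it comes from $\mathrm{Def}_C(A)$. Write $r_0,u_0,T_0$ for the functors attached to $D_0$, and put
$$P=D_0\times_{D'}C\ \in\mathrm{Pr}_A .$$
The projection $r:P\to C$ is conservative. Let $v$ be its right adjoint, which need not preserve colimits. For a cone $\mathcal A\subset C$, put $\mathcal A_0=r_0^{-1}\mathcal A$ and $\mathcal A_P=r^{-1}\mathcal A$.

Let $H:D_0\to D'\to C$ be base change followed by restriction along $k\to A'$. The sequence $k[m]\to A'\to k$ gives a fiber sequence
$$r_0[m]\longrightarrow H\xrightarrow{\ \pi\ }r_0 .\tag{1}$$
By adjunction, a map $Z\otimes_kA'\to X\otimes_{A_0}A'$ is the same as a map $s:Z\to HX$. It is an equivalence exactly when its reduction $\pi s$ is. So $P$ is the category of objects $X\in D_0$ equipped with a section of $\pi:HX\to r_0X$.

The following is the main technical result.

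**Proposition 3.3.** Let $\mathcal A\subset C$ be a complete cone.

(a) For $Z\in\mathcal A$, the fiber of $rvZ\to Z$ lies in $\mathcal A[1]$. The functor $v$ sends $\mathcal A$ into $\mathcal A_P$ and preserves colimits in $\mathcal A$.

(b) For $V\in\mathcal A_P$, the canonical map $V\otimes_Ak\to vrV$ is an equivalence.

*Proof of (a).* We compute $v$ by a convergent tower in a lax pullback.

Let $Q$ be the presentable stable category of triples $(X\in D_0,\ Z\in C,\ s:Z\to HX)$. Let $e_0$ and $e_1$ be the projections to $X$ and $Z$. Then $P$ is the kernel of
$$\delta:Q\to C,\qquad \delta(X,Z,s)=\operatorname{cofib}(\pi s),$$
and $r=e_1|_P$.

Let $\mathcal A_Q$ consist of the triples with $X\in\mathcal A_0$ and $Z\in\mathcal A$. By (1), $H\mathcal A_0\subset\mathcal A$. Lemmas 3.2 and 2.1(a) then show that limits of convergent towers in $Q$ are computed componentwise. So $\mathcal A_Q$ is a complete cone. Clearly $\delta\mathcal A_Q\subset\mathcal A$.

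The right adjoints of the projections are $e_0^RX=(X,HX,\mathrm{id})$ and $e_1^RZ=(0,Z,0)$. Passing to right adjoints in $e_1\to r_0e_0\to\delta$ gives a fiber sequence
$$e_1^R[-1]\longrightarrow\delta^R\longrightarrow e_0^Ru_0 .\tag{2}$$
In particular, $\delta^R$ preserves colimits. The components of $\delta^RZ$ are $u_0Z$ and $\operatorname{fib}(Hu_0Z\to T_0Z\to Z)$. The second is an extension of $\operatorname{fib}(T_0Z\to Z)$ by $T_0Z[m]$. Lemma 3.2 therefore gives
$$\delta^R\mathcal A\subset\mathcal A_Q,\qquad e_1\delta^R\mathcal A\subset\mathcal A[1].\tag{3}$$

Applying $\delta$ to (2) gives a fiber sequence $\mathrm{id}\to\delta\delta^R\to T_0[m+1]$. Its first map splits the counit $\delta\delta^R\to\mathrm{id}$. Indeed, the first map of (2) is the mate of $\delta\to e_1[1]$, which is an equivalence on the objects $(0,Z,0)$. So the fiber of the counit is $T_0[m+1]$.

Put $I=\operatorname{fib}(\mathrm{id}_Q\to\delta^R\delta)$. By the triangle identity, $\delta\to\delta\delta^R\delta$ also splits the counit. Hence
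$$\delta I\simeq T_0\,\delta[m].$$

Consider the tower of colimit-preserving functors $Y_j=I^je_1^R$. We have
$$\delta Y_j\simeq T_0^j[jm+1],\qquad \operatorname{fib}(Y_{j+1}\to Y_j)\simeq\delta^RT_0^j[jm].$$
Since $m\ge1$, it follows from (3) and Lemma 2.1(c) that $Y=\lim Y_j$ sends $\mathcal A$ into $\mathcal A_Q$ and preserves colimits in $\mathcal A$.

For $Z\in\mathcal A$, comparison with $\delta Y_jZ$ shows that $\delta YZ\in\mathcal A[jm]$ for all $j$. So $YZ\in P$. For $V\in P$ we have $\operatorname{Hom}(V,\delta^R(-))=0$, and therefore
$$\operatorname{Hom}(V,YZ)\simeq\operatorname{Hom}(V,e_1^RZ)\simeq\operatorname{Hom}(rV,Z).$$
Thus $YZ\simeq vZ$. Finally, the fiber of $e_1YZ\to Z$ is the limit of a tower with layers $e_1\delta^RT_0^jZ[jm]$. It lies in $\mathcal A[1]$ by (3).

*Proof of (b).* Let $p:P\to D_0$ be the projection, so that $p^Ru_0=v$. By part (a) and Lemma 3.1(a), $p^R$ sends $\mathcal A_0$ into $\mathcal A_P$ and preserves colimits in $\mathcal A_0$. For an $A_0$-module $M$, put
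$$N(M)=\operatorname{cofib}\big(V\otimes_AM\to p^R(pV\otimes_{A_0}M)\big).$$
This functor is exact, preserves colimits of connective modules, and sends connective modules into $\mathcal A_P$. We must show that $N(k)=0$.

Let $B$ run through the diagram $A_0\to A'\leftarrow A_1$, together with the augmentation $A'\to k$. Let $p_B$ be the functor from $P$ to the corresponding category of the datum. Put
$$N_B=\operatorname{cofib}(V\otimes_AB\to p_B^Rp_BV).$$
This is natural in $B$, and $N_B=N(B)$ for the $A_0$-algebras $A_0$, $A'$ and $k$.

The object $V$ is the pullback of the three objects $V\otimes_AB$ indexed by the cospan. It is also the pullback of the three objects $p_B^Rp_BV$, by the formula for mapping spectra in $P$. Hence $N_{A_0}\oplus N_{A_1}\simeq N_{A'}$. The composite $N_{A_1}\to N_{A'}\to N_k$ is an equivalence, so
$$N(A_0)\simeq\operatorname{fib}\big(N(A')\to N(k)\big)\simeq N(k)[m].$$

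Suppose $N(k)\in\mathcal A_P[j]$. Then $N(A_0)\in\mathcal A_P[j+m]$. Since $k$ is built from $A_0$ by colimits, $N(k)\in\mathcal A_P[j+m]$. By induction, $N(k)\in\bigcap_j\mathcal A_P[j]=0$. ∎

**Proposition 3.4.** Suppose the datum comes from a deformation $D$ over $A$.

(a) The functor $\iota:D\to P$ is fully faithful.

(b) The map $\iota uZ\to vZ$ is an equivalence for every tame $Z$.

(c) The image of $\iota$ contains every $V$ for which $rV$ is tame.

(d) If $C$ is generated by complete cones $\mathcal A_i$, the image of $\iota$ is the subcategory generated by the $(\mathcal A_i)_P$.

*Proof.* (a) We have $\operatorname{Hom}(\iota X,\iota Y)=\lim_B\operatorname{Hom}(X,Y\otimes_AB)=\operatorname{Hom}(X,Y)$, where $B$ runs through the cospan.

(b) Let $Z$ lie in a complete cone $\mathcal A$. If $Z=rX$ with $X\in D$, the assertion is Proposition 3.3(b). In general $Z$ is the colimit of its bar resolution $T^{\bullet+1}Z$. The terms are reductions of objects of $D$, and they lie in $\mathcal A$ by Lemma 3.2. Both $\iota u$ and $v$ preserve this colimit.

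(c) By Lemma 3.1(a) applied to $P$, the object $V$ is a finite extension of shifts of $V\otimes_Ak\simeq vrV\simeq\iota urV$.

(d) One inclusion follows from (c). For the other, $D$ is generated by the $u\mathcal A_i$, and $ru\mathcal A_i\subset\mathcal A_i$. ∎

**Corollary 3.5.** In this situation, let $X\in D_0$ have tame reduction $E$. Let $o(X)\in\operatorname{Ext}^{m+1}(E,E)$ be the boundary map of (1). If $o(X)=0$, then $X$ lifts to $D$. The class $o(X)$ is natural under $A$-linear functors.

*Proof.* If $o(X)=0$, a section of $\pi$ makes $X$ an object of $P$. Apply Proposition 3.4(c). Naturality holds because (1) is defined by base change and restriction of scalars. ∎

## 4. The effectivity criterion and Theorem A

**Theorem 4.1.** Let $(\mathcal A_i)$ be a family of complete cones in $C$ satisfying (P1). A gluing datum is effective if and only if $rv|_{C^b}$ extends to a colimit-preserving endofunctor of $C$.

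If $C$ is tamely compactly generated, we may take all complete cones. The criterion then says that
$$\operatorname*{colim}_{E\in C^\omega_{/Z}}rvE\longrightarrow rvZ$$
is an equivalence for every tame $Z$.

*Proof.* If the datum is effective, $ru$ is such an extension by Proposition 3.4(b). Conversely, let $T$ be an extension.

*Construction.* Let $P^b$ be the thick subcategory generated by the $(\mathcal A_i)_P$. By Proposition 3.3, $r$ and $v$ restrict to an adjunction between $P^b$ and $C^b$. Start with a dense subcategory as in (P1) and close up under $r$, $v$ and thick closure countably many times. This gives essentially small thick subcategories $\mathcal R\subset P^b$ and $\mathcal S\subset C^b$, with $r\mathcal R\subset\mathcal S$, $v\mathcal S\subset\mathcal R$ and $\mathcal S$ dense.

We obtain an adjunction of colimit-preserving functors
$$\tilde r:\mathrm{Ind}(\mathcal R)\rightleftarrows\mathrm{Ind}(\mathcal S):\tilde v .$$
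Let $\mu:\mathrm{Ind}(\mathcal R)\to P$ and $\lambda:\mathrm{Ind}(\mathcal S)\to C$ extend the inclusions. The functor $\lambda$ is a localization. Checking on $\mathcal R$ and on $\mathcal S$ gives
$$\lambda\tilde r\simeq r\mu,\qquad\lambda\tilde r\tilde v\simeq T\lambda .$$
Since $r$ is conservative, these identities imply $\tilde r(\ker\mu)\subset\ker\lambda$ and $\tilde v(\ker\lambda)\subset\ker\mu$. So the adjunction descends to an adjunction of colimit-preserving functors
$$\bar r:\ D:=\mathrm{Ind}(\mathcal R)/\ker\mu\ \rightleftarrows\ C\ :\bar v .$$

A thick subcategory of $P$ is stable under the action of $\mathrm{Perf}(A)$. Hence $\mathrm{Ind}(\mathcal R)$ and $\mu$ are $A$-linear. So are $D$, the induced conservative functor $\bar\mu:D\to P$, and $\bar r=r\bar\mu$.

*The reduction of $D$.* We check the hypotheses of Lemma 3.1(e). For $X\in\mathcal R$, the functor $\bar\mu$ sends $X\otimes_Ak\to\bar v\bar rX$ to $X\otimes_Ak\to vrX$. This is an equivalence by Proposition 3.3(b), since $X\in P^b$. As $\bar\mu$ is conservative and $\mathcal R$ generates $D$, the first map is an equivalence for every $X\in D$.

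To prove that $\bar v$ is conservative, we show that $\bar r(D)$ generates $C$. Since $\bar r\bar v\simeq T$, this image contains $rvZ$ for all $Z\in\mathcal A_i$. Put $Z_0=Z$ and $Z_{j+1}=\operatorname{cofib}(rvZ_j\to Z_j)$. Proposition 3.3(a) gives $Z_j\in\mathcal A_i[2j]$, so $\operatorname{colim}Z_j=0$. Thus $Z=\operatorname{colim}_j\operatorname{fib}(Z\to Z_j)$ lies in the subcategory generated by $\bar r(D)$. The cones generate $C$ by (P1).

It follows that $D\otimes_Ak\simeq C$. By adjunction, $\bar\mu$ gives a morphism from the gluing datum of $D$ to the given datum. Its components are equivalences after reduction, so they are equivalences by Lemma 3.1(d). ∎

**Proof of Theorem A(1).** Let $\mathcal V_A$ denote $\mathrm{Pr}_A$ or $\mathrm{Alg}_{\mathbb E_n}(\mathrm{Pr}_A)$. The base change functor
$$\Phi:\mathcal V_A\to\mathcal V_{A_0}\times_{\mathcal V_{A'}}\mathcal V_k$$
has a right adjoint, which sends a datum to its pullback. For a deformation $D$, write $P_D$ for the pullback of $\Phi D$. The unit of the adjunction is the fully faithful functor $D\to P_D$.

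So for two deformations $D$ and $\widetilde D$, the map
$$\operatorname{Map}(\widetilde D,D)\to\operatorname{Map}(\Phi\widetilde D,\Phi D)=\operatorname{Map}(\widetilde D,P_D)$$
is the inclusion of the components of functors that land in $D$.

An equivalence of gluing data induces an equivalence $P_{\widetilde D}\simeq P_D$ over $C$. By Proposition 3.4(d), applied to all complete cones, it carries $\widetilde D$ onto $D$. It therefore comes from an equivalence of deformations. This proves 1-proximity. The property passes to subfunctors that are unions of components. ∎

By Proposition 2.5, Theorem A(2) is a special case of the following.

**Theorem 4.2.** If $C$ has a complete presentation, then $\mathrm{Def}_C$ is a formal moduli problem. If $C$ is $\mathbb E_n$-monoidal and (M) holds, so is $\mathrm{Def}^n_C$.

*Proof.* By Theorem A(1), it remains to show that all gluing data are effective. The functor $rv$ preserves coproducts in each cone, by Proposition 3.3(a). So (P2) and Theorem 4.1 settle the case of $\mathrm{Def}_C$.

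For a monoidal datum, $P$ is an $\mathbb E_n$-algebra in $\mathrm{Pr}_A$ and $r$ is $\mathbb E_n$-monoidal. The underlying datum comes from a full subcategory $D\subset P$. By Proposition 3.4, $D$ is generated by the $(\mathcal A_i)_P$ and contains every object with tame reduction.

By (M), $D$ contains the unit and, if $n\ge1$, the tensor products of these generators. It is therefore closed under tensor products. Tensor powers of $D$ over $A$ are generated by pure tensors, so all operations of $P$ restrict to $D$. Thus $D$ is an $\mathbb E_n$-subalgebra of $P$. The equivalence between its datum and the given one is adjoint to the inclusion, so it is $\mathbb E_n$-monoidal. ∎

## 5. Compact generation

Compact generation concerns only the underlying category, so we ignore monoidal structures. Let $D$ be a deformation of $C$ over $A$, and factor $A\to k$ into elementary steps.

In case (a), the obstruction of Corollary 3.5 vanishes at every step for each unobstructible generator, because $m+1\ge2$. So the generators lift to $D$. The lifts are compact generators by Lemma 3.1(b),(c).

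Now let $\mathcal X\to X$ be as in Theorem B(1), and let $C=\mathrm{QCoh}(\mathcal X)$. For a quasi-compact open $W\subset X$, let $\mathcal K_W$ be the kernel of restriction to $\mathcal X_W$. Then $\mathrm{QCoh}(\mathcal X_W)=C/\mathcal K_W$.

**Lemma 5.1.** $D(W):=D/r^{-1}\mathcal K_W$ is a deformation of $\mathrm{QCoh}(\mathcal X_W)$.

*Proof.* Restriction is t-exact. So $C_{\ge0}\cap\mathcal K_W$ generates $\mathcal K_W$, and it is a complete cone by Lemma 2.1(a). Lemma 3.2 gives $T\mathcal K_W\subset\mathcal K_W$. The adjunction $r\dashv u$ therefore descends to the quotients. The descended right adjoint is conservative because the image of $r$ generates $C$. Apply Lemma 3.1(e). ∎

The next proof adapts an idea of Lowen and Van den Bergh [LV1]: replace Koszul complexes by Chevalley–Eilenberg complexes.

**Lemma 5.2.** Suppose $X$ is affine and $\mathcal X=[\operatorname{Spec}R/G]$ with $G$ linearly reductive. Then $r^{-1}\mathcal K_W$ is generated by compact objects of $D$. Taking $W=\emptyset$, the category $D$ is compactly generated.

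*Proof.* Choose functions $f_1,\dots,f_s$ on $X$ cutting out the complement of $W$. They make $C$ linear over $S=k[x_1,\dots,x_s]$. The category $C$ has compact generators $E=R\otimes V$, where $V$ runs through the finite-dimensional representations of $G$. Each $\operatorname{End}(E)$ is connective. Fix such an $E$.

*Step 1: an auxiliary deformation.* Let $\mathfrak n_c$ be the free nilpotent Lie algebra of class $c\ge1$ on $x_1,\dots,x_s$. Its enveloping algebra $U\mathfrak n_c$ maps onto $S$. The category $\mathrm{LMod}_{U\mathfrak n_c}\otimes_kD$ is a deformation of $\mathrm{LMod}_{U\mathfrak n_c}(C)$. Let $E_c$ be $E$ with $U\mathfrak n_c$ acting through $S$. It is tame, since the objects with connective underlying sheaf form a complete cone.

The Chevalley–Eilenberg resolution gives
$$\operatorname{End}(E_c)\simeq C^*(\mathfrak n_c;k)\otimes_k\operatorname{End}(E),$$
compatibly with restriction along $\mathfrak n_{c'}\to\mathfrak n_c$. To see this, write $E_c=S\otimes_SE$, where the first $S$ is a module over $U\mathfrak n_c\otimes S$. The $S$-algebra automorphism $x_i\otimes1\mapsto x_i\otimes1-1\otimes x_i$ turns this module into the trivial module $k\otimes S$, which is perfect.

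Grade $\mathfrak n_c$ by word length. In weights $\le c$ it agrees with the free Lie algebra, which has no homology in degrees $\ge2$. Restriction preserves weights, so $\operatorname{colim}_cH^j(\mathfrak n_c;k)=0$ for $j\ge2$. Since $\operatorname{End}(E)$ is connective,
$$\operatorname*{colim}_c\ \operatorname{Ext}^j(E_c,E_c)=0\qquad(j\ge2).$$

At each elementary step we can therefore kill the obstruction of Corollary 3.5 by increasing $c$. There are finitely many steps, so for large $c$ the object $E_c$ lifts to some $\widetilde E\in\mathrm{LMod}_{U\mathfrak n_c}\otimes_kD$.

*Step 2: the generators.* Put $F_E=k\otimes_{U\mathfrak n_c}\widetilde E\in D$. Then $rF_E=M\otimes_SE$, where $M=k\otimes_{U\mathfrak n_c}S$ is a finite complex of finite free $S$-modules. So $F_E$ is compact.

The fiber of $M$ at a point $a$ of affine space computes the homology of $\mathfrak n_c$ with coefficients in the character $a$. It is nonzero for $a=0$. If $a_i\ne0$, it vanishes: $x_i$ acts on the Chevalley–Eilenberg complex null-homotopically, and also as $a_i$ plus a nilpotent operator. Thus the support of $M$ is the origin.

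By the Hopkins–Neeman theorem [Ne1], perfect complexes over a noetherian ring with the same support generate the same thick subcategory. So $M$ generates the same thick subcategory as the Koszul complex of $x_1,\dots,x_s$. Hence the $rF_E$ generate $\mathcal K_W$. Lemma 3.1(c) finishes the proof. ∎

**Proof of Theorem B(1).** We use the induction of Bondal and Van den Bergh [BVdB] on the size of a finite cover by affine opens of the given kind. Write $X=U_1\cup U_2$, where $U_1$ is one of these opens and $U_2$ is a union of fewer of them. Put $W=U_1\cap U_2$. The functor
$$D\to D(U_1)\times_{D(W)}D(U_2)$$
is an equivalence. Indeed, reduction $\mathrm{RMod}_K(-)$ preserves pullbacks, so this follows from Zariski descent and Lemma 3.1(d).

By Lemma 3.1(b), the restriction functors preserve compact objects. An object of $D$ with compact restrictions to $U_1$ and $U_2$ is compact.

The kernel of $D\to D(U_2)$ is the kernel of $D(U_1)\to D(W)$. By Lemma 5.2 it is generated by objects compact in $D(U_1)$, and hence in $D$.

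By induction $D(U_2)$ is compactly generated. Let $F$ be one of its compact generators. The Neeman–Thomason theorem [Ne2] says that, in a quotient of a compactly generated category by a subcategory generated by compact objects, $Y\oplus Y[1]$ lifts to a compact object for every compact $Y$. So $(F\oplus F[1])|_W$ extends to a compact object of $D(U_1)$. Gluing gives a compact lift of $F\oplus F[1]$ to $D$. These lifts, together with the generators of the kernel, generate $D$. ∎

**Proof of Theorem B(2).** Let $D$ be a deformation over $A=k[\hbar]/\hbar^{N+1}$, and put $B=k[\hbar]/\hbar^N$. Consider the $(K,B)$-bimodule $L=\tau_{\le1}(K\otimes_AB)$ in $\mathrm{Mod}_A$. The minimal free resolution of $k$ over $A$ has differentials $\hbar,\hbar^N,\hbar,\dots$. So as a right $B$-module, $L=\operatorname{cofib}(\hbar:B\to B)$. It follows that the $K$-bimodule $L\otimes_BK$ is an extension of $K$ by $K[1]$.

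For a compact $E\in C$, the object $E\otimes_KL\in D\otimes_AB$ therefore has reduction $\operatorname{fib}(x:E\to E[2])$ for some $x$. This reduction is compact. By tameness $x$ is nilpotent, so $E$ is a retract of $\operatorname{fib}(x^j)$ for large $j$. Thus $E$ lies in the thick subcategory generated by $\operatorname{fib}(x)$. Apply Lemma 3.1(b),(c). ∎

## 6. A rigid tame counterexample

**Proof of Theorem C.** In this section degrees are cohomological. Let $\Lambda=k\oplus ky$ be the exterior algebra on a class of degree 3. Let $C$ be the category of $\mathbb Z$-graded objects of $\mathrm{Mod}_\Lambda$, with Day convolution. We call this extra grading the weight.

The category $C$ is symmetric monoidal and compactly generated by the invertible objects $\Lambda(j)$, so it is rigid. Mapping complexes between compact objects have finite-dimensional total cohomology, so it is tamely compactly generated.

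*The datum.* Take $A_0=k$ and $A'=k\oplus k[2]=k[\varepsilon]/\varepsilon^2$, where $|\varepsilon|=-2$. Consider the weight-graded commutative dg algebra
$$(\Lambda\otimes A')[e^{\pm1}],\qquad |e|=0,\quad\operatorname{wt}(e)=1,\quad de=\varepsilon ye .$$
Its weight $j$ part $L_j$ is semifree over $A'$, with reduction $\Lambda$. The multiplication maps $L_i\otimes_{\Lambda\otimes A'}L_j\to L_{i+j}$ are equivalences, because their reductions are.

Thus $j\mapsto L_j(j)$ is a symmetric monoidal functor on $\mathbb Z$. It extends to a $(\Lambda\otimes A')$-linear symmetric monoidal endofunctor of $C\otimes_kA'$, which tensors the weight $j$ part with $L_j$. Its reduction is the identity, so it is an equivalence by Lemma 3.1(d). It defines a gluing datum for each of the functors in Theorem C. We show that the underlying non-monoidal datum is not effective.

*The pullback.* We have $P=\prod_jP_j$, according to weight. Since $L_1\simeq\operatorname{fib}(y:\Lambda\to\Lambda[3])$ as a $\Lambda$-module, an object of $P_1$ is a $\Lambda$-module with a null-homotopy of the action of $y$. This is the same as a module over the associative $\Lambda$-algebra freely generated by such a null-homotopy:
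$$\Lambda[t],\qquad|t|=2,\quad dt=y .$$

Here $d(t^j)=jyt^{j-1}$. In characteristic zero it follows that $\Lambda[t]\simeq k$, so $P_1\simeq\mathrm{Mod}_k$. The generator $G=\Lambda[t]$ of $P_1$ is compact in $P$. However, $rG$ is not compact in $C$, because $k\otimes_\Lambda\Lambda[t]=k[t]$ has infinite-dimensional cohomology.

*Non-effectivity.* Suppose the datum comes from a deformation $D$. By Proposition 3.4(a), $D$ is a localizing subcategory of $P$. Since $r(D)$ generates $C$, some object of $D$ has a nonzero component of weight 1. That component has a shift of $G$ as a retract, so $G\in D$. Then $G$ is compact in $D$ while $rG$ is not compact, contradicting Lemma 3.1(b). ∎

The t-structure on this $C$ generated by the $\Lambda(j)$ is accessible, right complete and compatible with the tensor product. It also satisfies $\bigcap_jC_{\ge j}=0$. So left completeness in Theorem A(2c) cannot be weakened to left separatedness.
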